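\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cY{{\mathcal Y}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}

\title{Equivariant vector bundles beyond minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the wonderful compactification of a complex adjoint
symmetric space $G/K$. In the case of minimal rank, Brion extended the
irreducible equivariant vector bundles on $G/K$ to vector bundles on
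$X$ whose sections form a simple $G$-module $V$, which have no higher
cohomology, and which are generated by $V$. We obtain the first two
properties for all $G/K$, up to a twist by a character of $K/K^0$. We
also show that the third one cannot be kept in general: the sheaf
generated by $V$ is locally free if the restricted root system has
type $A$ or $BC$, but not always in types $C_r$ ($r\ge 4$), $D_r$
($r\ge 6$), $E_7$ and $E_8$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\theta$ be an involution of a simply connected complex semisimple
group $G$, and let $K$ be the group of those $g$ such that
$g^{-1}\theta(g)$ is central. Then $G/K$ is an adjoint symmetric
space; let $X$ be its wonderful compactification \cite{DePr83}. A
simple $K$-module $M$ defines an equivariant vector bundle
$\cL_{G/K}(M)$. If $M$ is written as a quotient of a simple $G$-module
$V$, then this bundle has a unique torsion-free coherent extension to
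$X$ which is generated by $V$ \cite[Lem.~7]{Br04}. We denote it by
$\cF(V,M)$. Refining a question of Kostant, Brion asked in \cite{Br04}
whether $V$ can be chosen so that $\cF(V,M)$ is locally free.

\medskip

There is a natural candidate. We say that the quotient $V\to M$ is
\emph{extremal} if the subspace $M^*$ of $V^*$ contains the line
stabilized by some $\theta$-stable Borel subgroup. Equivalently, the
highest weight line of $V$ maps onto that of $M$. Brion's theorem
\cite[Thms.~1, 4]{Br04} concerns the spaces of \emph{minimal rank},
where $\rk(G/K)=\rk(G)-\rk(K)$. It asserts that, for any extremal
quotient, $\cF(V,M)$ is a vector bundle with space of sections $V$ and
no higher cohomology. Brion notes that his proof also works for
$GL_{m+n}/GL_m\times GL_n$ and $SO_{2n}/GL_n$. Kostant's question for
group compactifications had been answered by Kato \cite{Ka05}. See
\cite{AsPa09} for a description of the equivariant bundles on some
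spherical varieties, and \cite{BKN15} for their positivity in minimal
rank.

\medskip

One would like to delete the assumption on the rank from Brion's
theorem. Our first result does so for all of its assertions except
global generation.

\begin{theorem}\label{main}
Let $X$ be the wonderful compactification of an arbitrary complex
adjoint symmetric space $G/K$.

\noindent
(i) Any simple $K$-module, tensored by a suitable character of the
finite group $K/K^0$, is an extremal quotient of a simple $G$-module.

\noindent
(ii) For any extremal quotient $V\to M$, the bundle $\cL_{G/K}(M)$
extends to a $G$-equivariant vector bundle $\cE(V,M)$ on $X$ such that
$$
\Gamma(X,\cE(V,M))=V,\qquad H^i(X,\cE(V,M))=0\quad (i\ge 1).
$$
This extension is canonical: it is the integral closure of $\cF(V,M)$,
in the sense of 2.2.
\end{theorem}

The twist in (i) is needed, since a nontrivial character of $K/K^0$ is
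never extremal. We take $G$ simply connected for a similar reason:
already for $E_6/F_4$, the module of dimension $26$ is an extremal
quotient only of the modules of dimension $27$.

\medskip

In minimal rank we have $\cE(V,M)=\cF(V,M)$. In general, the integral
closure cannot be omitted, so that the verbatim extension of Brion's
theorem is false.

\begin{theorem}\label{gen}
Assume that $G/K$ is irreducible and not of minimal rank. Let $\Sigma$
be its restricted root system.

\noindent
(i) If $\Sigma$ has type $A_r$ or $BC_r$, then, for any extremal
quotient, $\cF(V,M)$ is a vector bundle with space of sections $V$.

\noindent
(ii) If $\Sigma$ has type $C_r$ ($r\ge 4$), $D_r$ ($r\ge 6$), $E_7$ or
$E_8$, then there is an extremal quotient such that $\cF(V,M)$ is not
locally free. Moreover, $V$ is a module for the adjoint group, and is
the only simple module having $M$ as an extremal quotient.
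\end{theorem}

The main case of (i) is the variety of complete quadrics, where
Brion's method does not apply; type $BC$ follows his remark quoted
above. Allowing quotients that are not extremal, we answer Brion's
question for further spaces, among which two of the infinite families
in (ii).

\begin{theorem}\label{any}
Assume that $G/K$ is irreducible. Assume either that $\Sigma$ has type
$A_r$ or $BC_r$, or that $G$ is simply laced and $G/K^0$ is Hermitian.
Then any simple $K$-module $M$ is a quotient of a simple $G$-module $V$
such that $\cF(V,M)$ is locally free. In particular, this holds for
all the involutions of $SL_n$.
\end{theorem}

The bundle $\cE(V,M)$ comes from Brion's construction, applied to a
desingularization $Y$ of the closure of an orbit of a Borel subgroup
$B$. It is the direct image of a line bundle under
$\pi:G\times^BY\to X$. The proof in \cite{Br04} uses that the
corresponding morphism is flat with reduced fibers, and this is no
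longer available. Instead, we filter the line bundle by structure
sheaves of Schubert varieties, as in the work of Mathieu \cite{Ma00}
and of Littelmann and Seshadri \cite{LiSe03}. On an open set which
meets all the $G$-orbits, each graded piece contributes either zero or
the structure sheaf of a finite flat covering. This argument is given
in Section 1, for all nonsingular projective toroidal spherical
varieties. Theorem \ref{main} is deduced in Section 2.

\medskip

In Section 3, the local freeness of $\cF(V,M)$ is expressed in terms
of the limits of $M^*$ under a maximal split torus. For complete
quadrics, we control these limits by Howe duality and by Lusztig's
canonical bases of tensor products. For Theorem \ref{gen} (ii), we
exhibit distinct limits. Related degenerations, those of conics in
adjoint varieties, were studied by Kwon \cite{Kw23}.

\medskip

Two questions remain open. Theorem \ref{gen} does not decide the types
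$B_r$ ($r\ge 2$), $C_3$, $D_4$, $D_5$, $E_6$, $F_4$ and $G_2$. Also, we
do not know whether the conclusion of Theorem \ref{any} holds for
every symmetric space.

\section{Vector bundles on toroidal varieties}

\subsection{}

The ground field is $\bC$. In this section, $G$ is a connected
reductive group, $B$ a Borel subgroup and $W$ the Weyl group. As in
\cite{Br04}, the roots of $B$ are negative. A dominant weight $\lambda$
defines a globally generated line bundle $\cL(\lambda)$ on $G/B$. Its
sections form the simple module $V(\lambda)$, and its higher cohomology
vanishes. The Schubert varieties $S_w=\overline{BwB}/B$ have rational
singularities. We will use the following two results.

\smallskip

\noindent
(F) For $\lambda$ dominant, $\cL(\lambda)$ has a finite filtration by
coherent subsheaves, with each subquotient isomorphic to some
$\cO_{S_w}$. See \cite{LiSe03} and \cite{Ma00}.

\smallskip

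\noindent
(K) Let $\varphi:Z''\to Z'$ be a surjective morphism of nonsingular
projective varieties. If its general fiber $F$ is connected and
$H^i(F,\cO_F)=0$ for all $i\ge 1$, then
$R\varphi_*\cO_{Z''}=\cO_{Z'}$. See \cite[Thm.~7.1]{Ko86}.

\smallskip

Recall that $H^i(F,\cO_F)=0$ for all $i\ge 1$ whenever $F$ is
nonsingular, projective and unirational.

Let $X$ be a nonsingular projective toroidal spherical $G$-variety
(see \cite{Ti11}), for example a wonderful compactification. Let $X_0$
be the open $G$-orbit and $\Omega$ the open $B$-orbit, and put
$$
X_B:=X\setminus\overline{X_0\setminus\Omega}.
$$
Then $B$ has finitely many orbits in $X$, we have $GX_B=X$, and
$X_B\setminus\Omega$ is a divisor with normal crossings in $X_B$.

Let $Y_0=By$ be any $B$-orbit in $X_0$, and let $Y$ be a projective
$B$-equivariant desingularization of its closure in $X$. Put
$\cY:=G\times^BY$. We have the $G$-equivariant morphisms
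$$
f:\cY\to G/B,\qquad \pi:\cY\to X,
$$
where $f$ is a locally trivial fibration with fiber $Y$, and $\pi$ is
induced by the action. For $w\in W$, let $\cY_w:=f^{-1}(S_w)$ and let
$\pi_w$ be the restriction of $\pi$ to $\cY_w$. The variety $\cY_w$ has
rational singularities, since it is locally a product of $S_w$ and $Y$.

\begin{lemma}\label{uni}
The irreducible components of the general fibers of
$\pi_w:\cY_w\to\pi(\cY_w)$ are unirational.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_l$ be the minimal parabolic subgroups given by a
reduced decomposition of $w$. Then $\cY_w$ is dominated by
$Z:=P_1\times\cdots\times P_l\times B$. A dense open subset of a
variety meets every component of a general fiber of a given morphism.
So it suffices to prove the assertion for
$$
m:Z\to X,\quad (p_1,\ldots,p_l,b)\mapsto p_1\cdots p_l\,by .
$$
We use induction on $l$. For $l=0$, the fibers are cosets of the linear
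algebraic group $B_y$, and their components are rational.

Assume the assertion for $Z$, and let $P$ be a further minimal parabolic
subgroup. The map $m$ is equivariant for the action of $B$ on the first
factor. Let $Bx$ be the dense orbit in its image, and put
$Z_x:=m^{-1}(x)$. The open subset $P\times BZ_x$ of $P\times Z$ maps
$P$-equivariantly onto the orbit $Px$. Its fiber at $x$ is the image of
$$
P_x\times B\times Z_x\to P\times Z,\quad (h,b,z)\mapsto (hb^{-1},bz).
$$
Thus, the components of this fiber are unirational.
\end{proof}

\begin{proposition}\label{cover}
For any $w\in W$, the sheaf $\pi_{w*}\cO_{\cY_w}$ is locally free
(possibly zero) on $X_B$, and $R^i\pi_{w*}\cO_{\cY_w}$ vanishes on
$X_B$ for all $i\ge 1$.
\end{proposition}

\begin{proof}
The image of $\pi_w$ is irreducible, closed and $B$-stable, and meets
$X_0$. If it differs from $X$, then it is contained in the closure of
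$X_0\setminus\Omega$, and there is nothing to prove.

Otherwise, let $\cY_w\to Z\xrightarrow{q}X$ be the Stein factorization.
Then $Z$ is a normal $B$-variety, and $q$ is finite and equivariant. So
$q$ is \'etale over $\Omega$. Since $X_B\setminus\Omega$ has normal
crossings, $q^{-1}(X_B)$ is locally, in the analytic topology, the
quotient of a polydisc by a finite abelian group. Hence $q^{-1}(X_B)$
has rational singularities. In particular it is Cohen-Macaulay, and
$q_*\cO_Z$ is locally free on $X_B$.

Choose projective desingularizations $Z'\to Z$ and $Z''\to\cY_w$ such
that the induced map $Z''\to Z'$ is a morphism. Its general fiber is
nonsingular and connected, and is unirational by Lemma \ref{uni}. So
(K) applies. As $\cY_w$ has rational singularities, the sheaves
$\cO_{\cY_w}$, $\cO_{Z''}$ and $\cO_{Z'}$ have the same derived direct
image on $X$. On $X_B$, this direct image is $q_*\cO_Z$.
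\end{proof}

\subsection{}

The next result removes the assumption of multiplicity-freeness from
the assertions of \cite[Thm.~3]{Br04} on local freeness and
cohomology, for the varieties under consideration.

\begin{theorem}\label{loc}
Let $X$ and $Y$ be as in 1.1, and let $\lambda$ be a dominant weight.
Then the $G$-linearized sheaf
$$
\Phi(\lambda):=\pi_*f^*\cL(\lambda)
$$
is locally free, and $\Gamma(X,\Phi(\lambda))=V(\lambda)$. Moreover,
$R^i\pi_*f^*\cL(\lambda)=0$ and $H^i(X,\Phi(\lambda))=0$ for all
$i\ge 1$.
\end{theorem}

\begin{proof}
By (F) and the flatness of $f$, the sheaf $f^*\cL(\lambda)$ has a
finite filtration with subquotients of the form $\cO_{\cY_w}$. By
Proposition \ref{cover}, its higher direct images vanish on $X_B$, and
its direct image is there an iterated extension of locally free
sheaves. Since these direct images are $G$-linearized and $GX_B=X$, the
vanishing and the local freeness hold on $X$.

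The variety $Y$ is rational, as it has a dense $B$-orbit. Thus,
$Rf_*\cO_{\cY}=\cO_{G/B}$. The Leray spectral sequences of $\pi$ and
$f$ now give
$$
H^i(X,\Phi(\lambda))\cong H^i(\cY,f^*\cL(\lambda))
\cong H^i(G/B,\cL(\lambda))
$$
for all $i$, which completes the proof.
\end{proof}

\section{Extremal quotients}

\subsection{}

We return to the notation of the Introduction, and refer to
\cite{Sp85} and \cite[3.1, 3.2]{Br04} for the structure of symmetric
spaces. The group $G^\theta$ is connected, so that $K^0=G^\theta$. The
map $g\mapsto g^{-1}\theta(g)$ embeds $K/K^0$ into the center of $G$;
hence $K/K^0$ is abelian.

Let $B$ be a $\theta$-stable Borel subgroup and $T\subset B$ a
$\theta$-stable maximal torus. Then $B_K:=B\cap K^0$ is a Borel
subgroup of $K^0$, with maximal torus $T_K:=T\cap K^0$. Let $\lambda$
be a dominant weight, $\mu$ its restriction to $T_K$, and
$V:=V(\lambda)$. Let $P$ be the stabilizer of the $B$-stable line in
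$V^*$. Since $P\cap K$ contains $B_K$, the orbit
$$
Q:=KP/P
$$
is closed in $G/P$. It may be disconnected. We put
$M_n:=\Gamma(Q,\cL(n\lambda))$ for $n\ge 0$.

\begin{lemma}\label{ext}
(i) The $K$-module $M_1$ is simple. The extremal quotients are exactly
the restriction maps $V\to M_1$ obtained in this way.

\noindent
(ii) Any simple $K$-module is isomorphic to $M_1\otimes\chi$ for some
choice of $B$ and $\lambda$, and some character $\chi$ of $K/K^0$.
\end{lemma}

\begin{proof}
(i) The components of $Q$ are the $kK^0P/P$, where $k\in K$ normalizes
$T_K$ and $B_K$. By the Borel-Weil theorem, the sections of
$\cL(\lambda)$ on such a component form the simple $K^0$-module with
highest weight $k\mu$. The sum of the positive coroots is a regular
dominant cocharacter with values in $T_K$. So the $T_K$-weight space of
weight $-\mu$ in $V^*$ is just the $B$-stable line, and $k\mu=\mu$
implies $k\in P$. Thus, distinct components give non-isomorphic
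$K^0$-modules. As $K$ permutes them transitively, $M_1$ is simple.

The restriction $V\to M_1$ is nonzero, hence surjective. Its transpose
identifies $M_1^*$ with the $K$-submodule of $V^*$ generated by the
$B$-stable line. This proves (i).

(ii) Let $\mu$ be the highest weight of a simple $K^0$-submodule of the
given module $M$, and extend $\mu$ to a character $\lambda$ of $T$.
Since there exist regular $\theta$-fixed weights, $\lambda+\theta\lambda$
lies in the closure of a $\theta$-stable Weyl chamber. Changing $B$, we
may assume that $\lambda+\theta\lambda$ is dominant. For each pair of
distinct simple roots $\alpha$, $\theta\alpha$, the difference of
fundamental weights $\omega_\alpha-\omega_{\theta\alpha}$ is trivial on
$T_K$. Adding to $\lambda$ a multiple of this difference, we arrange
that $\langle\lambda,\theta\alpha^\vee\rangle=0$. Then $\lambda$ is
dominant, and $M$, $M_1$ have a common simple $K^0$-submodule. So $M$
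occurs in
$$
\Ind_{K^0}^K(M_1)=\bigoplus_\chi M_1\otimes\chi. \qedhere
$$
\end{proof}

\subsection{}

Let $j:G/K\to X$ be the inclusion. The multiplication of sections on
$Q$ makes $\bigoplus_{n\ge 0}j_*\cL_{G/K}(M_n)$ a sheaf of graded
algebras, and $\cF(V,M_1)$ is the subsheaf of $j_*\cL_{G/K}(M_1)$
generated by $V$. By the \emph{integral closure} of $\cF(V,M_1)$, we
mean the sheaf of those local sections of $j_*\cL_{G/K}(M_1)$ which are
integral over the $\cO_X$-subalgebra generated by $V$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemma \ref{ext} (ii). For (ii), write the quotient as
$V\to M_1$. The orbit $PK/K\cong P/(P\cap K)$ is closed in $G/K$, since
$Q$ is closed in $G/P$. Let $Y_0$ be its dense $B$-orbit, and let
$\cE(V,M)$ be the corresponding sheaf $\Phi(\lambda)$. By Theorem
\ref{loc}, this is a vector bundle with the required cohomology.

Over $G/K$, the morphism $\pi$ is the composition of a proper
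birational morphism onto the nonsingular variety $G\times^B(PK/K)$
with
$$
G\times^B(PK/K)\to G\times^P(PK/K)=G/(P\cap K)\to G/K .
$$
The fibers of these two maps are $P/B$ and $Q$. Also,
$f^*\cL(n\lambda)$ is the pull-back of the line bundle on $G/(P\cap K)$
associated with $n\lambda$. So $\Phi(n\lambda)$ extends
$\cL_{G/K}(M_n)$ for all $n\ge 0$.

Since $\pi$ is proper and $V$ generates $f^*\cL(\lambda)$, the algebra
$\bigoplus_n\Phi(n\lambda)$ is finite over the subalgebra generated by
$V$. Conversely, a local section of $j_*\cL_{G/K}(M_1)$ is a rational
section of $f^*\cL(\lambda)$. If it is integral over that subalgebra,
then it is regular, as $\cY$ is normal. Thus, $\cE(V,M)$ is the
integral closure of $\cF(V,M)$.
\end{proof}

In particular, $\Gamma(X,\cF(V,M))=V$ for any extremal quotient. So
only local freeness is at stake in Theorem \ref{gen}.

\section{Generation by a simple module}

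\subsection{}

We now fix a maximal $\theta$-split torus $A$ and a basis
$\alpha_1,\ldots,\alpha_r$ of the restricted root system $\Sigma$.
Changing notation, let $T\supset A$ be a maximal torus and $B\supset T$
a Borel subgroup which contains the root subgroups with negative
restriction to $A$. Then $BK$ is open in $G$. By \cite{DePr83}, the
closure $Z$ of $AK/K$ in $X_B$ is an affine space with coordinates
$t_i=a^{-2\alpha_i}$. Further, the action yields an isomorphism
$U_0\times Z\cong X_B$, where $U_0\subset B$ is generated by the above
root subgroups.

For a cocharacter $\eta$ of $A$ and a subspace $E$ of an $A$-module,
put
$$
E_\eta:=\lim_{t\to\infty}\eta(t)E ,
$$
the limit being taken in the Grassmannian. The $\eta$-eigenvectors in
$E_\eta$ are the \emph{leading terms} of the vectors of $E$, that is,
their components of largest $\eta$-weight.

\begin{lemma}\label{crit}
Let $M$ be a $K$-module quotient of a $G$-module $V$, and let $E$ be
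either the kernel of $V\to M$, or its annihilator $M^*\subset V^*$.
Then $\cF(V,M)$ is locally free if and only if $E_\eta$ is the same for
all strictly dominant $\eta$. In that case, $E_\eta$ is $A$-stable.
\end{lemma}

\begin{proof}
The sheaf is locally free if and only if the map $gK\mapsto gE$ extends
to a morphism from $X$ to the Grassmannian. If it does, then $E_\eta$
is the image of the origin of $Z$, which is fixed by $A$.

Conversely, decompose a Pl\"ucker vector of $E$ into nonzero weight
vectors for $A$, say $\omega=\sum\omega_\chi$. As $A\cap K$ stabilizes
$E$, the differences of these weights lie in $\bigoplus 2\bZ\alpha_i$.
By assumption, one and the same weight $\chi_0$ is the largest on all
general dominant $\eta$. So each $a^{\chi-\chi_0}$ is a monomial in
$t_1,\ldots,t_r$. Thus, $a\mapsto a^{-\chi_0}\,a\omega$ extends to a
nowhere vanishing map on $Z$. By equivariance, our map extends to
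$X_B$, and then to $GX_B=X$.
\end{proof}

\begin{lemma}\label{twist}
Let $V_1\to M_1$ and $V_2\to M_2$ be $K$-module quotients of simple
$G$-modules, where $\dim(M_2)=1$. Then $\cF(V_2,M_2)$ is invertible. If
$\cF(V_1,M_1)$ is locally free, then so is $\cF(V,M_1\otimes M_2)$,
where $V$ is the Cartan component of $V_1\otimes V_2$.
\end{lemma}

\begin{proof}
Let $\xi$ span $M_2^*$. Since $KB$ is open, $\xi$ does not vanish on
the $B$-stable line of $V_2$. So, for any strictly dominant $\eta$, its
leading term is its component $\xi_0$ of highest $A$-weight. The Cartan
product $V_1^*\times V_2^*\to V^*$ has no zero divisors. Hence $V$ maps
onto $M_1\otimes M_2$, and $(M_1^*\,\xi)_\eta=(M_1^*)_\eta\,\xi_0$. We
conclude by Lemma \ref{crit}.
\end{proof}

\subsection{}

Let $\Gamma$ be the character group of $A/(A\cap K)=T/(T\cap K)$. This
is a sublattice of the root lattice of $G$. The following is a
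convenient form of Brion's result.

\begin{lemma}\label{sat}
If $\Gamma$ is saturated in the root lattice, then
$\cF(V,M)=\cE(V,M)$ for any extremal quotient.
\end{lemma}

\begin{proof}
The group $B\cap K$ is the product of $T\cap K$ and of a unipotent
group. By the assumption, its image in the adjoint group is connected.

Let $Y'$ be the closure in $X$ of a $B$-orbit in $G/K$, and let $P_1$ be
a minimal parabolic subgroup such that $P_1Y'\ne Y'$. Choose further
minimal parabolic subgroups $P_2,\ldots,P_l$, each raising the
dimension by one, such that $P_l\cdots P_1Y'=X$. The morphism
$$
P_l\times^B\cdots\times^BP_1\times^BY'\to X
$$
is generically finite and $B$-equivariant. Its source is irreducible,
and the center of $G$ acts trivially there. By the above connectedness,
it is birational. Hence so is $P_1\times^BY'\to P_1Y'$.

Also, $Y'$ contains no $G$-orbit unless $Y'=X$. Thus, all the $Y'$ are
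multiplicity-free in the sense of \cite[1.2]{Br04}. Such a subvariety
is normal, and the direct image of $f^*\cL(\lambda)$ under
$G\times^BY'\to X$ is generated by $V(\lambda)$
\cite[1.2, Thm.~3]{Br04}. By normality, this direct image is our sheaf
$\Phi(\lambda)$.
\end{proof}

Assume that $\Sigma$ has type $BC_r$, with roots $\pm e_i$, $\pm 2e_i$
and $\pm e_i\pm e_j$. Then $\Gamma$ has basis $2e_1,\ldots,2e_r$, and
these are pairwise orthogonal roots of $G$. For $G$ classical, they are
the $\varepsilon_i-\varepsilon_{n+1-i}$ or the
$\varepsilon_{2i-1}+\varepsilon_{2i}$ in the usual coordinates, so that
$\Gamma$ is saturated. For $G=F_4$, there is only one root. For
$G=E_6$, there are two. But at most three orthogonal roots of a simply
laced system always span a saturated sublattice: the half-sum of one,
two or three of them has squared length $1/2$, $1$ or $3/2$, and the
root lattice is even. So Lemma \ref{sat} proves Theorem \ref{gen} (i)
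in type $BC$.

\subsection{}

Next, let $\Sigma$ have type $A_r$. If $r=1$, the condition of Lemma
\ref{crit} is empty. If $r\ge 2$ and $G/K$ is not of minimal rank, then
$X$ is a variety of complete quadrics. So the following result
completes the proof of Theorem \ref{gen} (i).

\begin{proposition}\label{quad}
Let $G=SL_n$ and $\theta(g)={}^tg^{-1}$. Then $\cF(V,M)$ is locally
free for any extremal quotient.
\end{proposition}

\begin{proof}
Here $A$ is the diagonal torus, and $K$ has the same image in $PGL_n$
as $O_n$. A $\theta$-stable Borel subgroup is the stabilizer of a
complete flag $(F_c)$ such that $F_c^\perp=F_{n-c}$. For suitable
integers $c_1,\ldots,c_k$, the module $V^*$ is generated by the line
$$
\ell:=\wedge^{c_1}F_{c_1}\otimes\cdots\otimes\wedge^{c_k}F_{c_k}
\quad\text{in}\quad U:=\wedge(\bC^n\otimes\bC^k),
$$
and $E:=M^*$ is the $O_n$-submodule generated by $\ell$. We may assume
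that $k\ge 3$, by allowing some $c_j$ to be zero.

\smallskip

\noindent
{\it Step 1.} We describe $E$ by skew Howe duality \cite{Ho95}.

The Lie algebra $\fso_{2k}$ acts on $U$ and commutes with $O_n$. The
root vector of weight $\varepsilon_i-\varepsilon_j$ moves a vector from
the $j$-th copy of $\bC^n$ to the $i$-th one. Those of weights
$\pm(\varepsilon_i+\varepsilon_j)$ multiply, resp.~contract, by the
invariant tensor of these two copies. The duality asserts that the
isotypic components of $U$ for $O_n$ and for $\fso_{2k}$ are the same,
and that each is the tensor product of two simple modules.

The line $\ell$ has weight $\nu:=\sum_j(c_j-n/2)\varepsilon_j$. If
$c_i\ge c_j$, then $F_{c_j}\subseteq F_{c_i}$. If $c_i+c_j\le n$, then
$F_{c_i}$ and $F_{c_j}$ are orthogonal. If $c_i+c_j\ge n$, then the
invariant tensor has image zero in
$(\bC^n/F_{c_i})\otimes(\bC^n/F_{c_j})$. So $\ell$ is killed by every
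root vector whose weight $\beta$ satisfies $(\nu,\beta)\ge 0$.
Therefore, $\ell$ generates a simple $\fso_{2k}$-module whose highest
weight is the dominant conjugate $\bar\nu$ of $\nu$. As $\nu$ has
multiplicity one in that module, $E$ is the whole $\nu$-weight space of
the isotypic component of type $\bar\nu$.

Any other simple module having the weight $\nu$ has highest weight
$>\bar\nu$. Let $U[>\bar\nu]$ be the sum of the isotypic components
with highest weight $>\bar\nu$. We obtain
$$
U_\nu=E\oplus E',\qquad E':=U[>\bar\nu]_\nu .
$$
This sum is orthogonal for the natural $O_n$-invariant form on $U$,
since simple $O_n$-modules are self-dual. Diagonal matrices are
self-adjoint for this form. So $aE$ is the orthogonal of $a^{-1}E'$ in
$U_\nu$, for any $a\in A$.

\smallskip

\noindent
{\it Step 2.} The limit $E'_\eta$ is constant on an open Weyl chamber.

As an $\fso_{2k}$-module, $U=S^{\otimes n}$, where $S=\wedge\bC^k$ is
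the sum of the two half-spin modules. We use Lusztig's canonical basis
of this tensor product, specialized at $q=1$. It consists of weight
vectors, and has the following properties.

\smallskip

\noindent
(a) $U[>\bar\nu]$ is spanned by a part of this basis
\cite[27.1.8]{Lu93}.

\smallskip

\noindent
(b) The basis is indexed by the tensors $b_1\otimes\cdots\otimes b_n$
of basis vectors of $S$. Each element is the sum of its indexing tensor
and of a combination of other tensors $b'_1\otimes\cdots\otimes b'_n$
such that
$$
\operatorname{wt}(b'_1\otimes\cdots\otimes b'_l)\le
\operatorname{wt}(b_1\otimes\cdots\otimes b_l)
\quad\text{for all } l,
$$
with strict inequality for some $l$. See \cite[27.3]{Lu93}: the
quasi-$R$-matrix, hence the bar involution and the basis, are
unitriangular for this order.

\smallskip

The torus $A$ acts on
$\wedge^{d_1}\bC^k\otimes\cdots\otimes\wedge^{d_n}\bC^k$ with weight
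$(d_1,\ldots,d_n)$. Here $d_l-k/2$ is the sum of the coordinates of the
weight of the $l$-th factor, and this sum is non-negative on positive
roots. By (b), the $A$-weights occurring in a basis element are thus
all dominated by that of its indexing tensor. So its leading term is
the same for all strictly dominant $\eta$. These leading terms are
linearly independent, by (b) again. By (a), a fixed subset of them is a
basis of $E'_\eta$ for all such $\eta$.

\smallskip

By Steps 1 and 2, $E_\eta$ is constant on the antidominant chamber.
Since $E$ is stable under permutation matrices, the same holds on the
dominant one. We conclude by Lemma \ref{crit}.
\end{proof}

\subsection{}

We turn to Theorem \ref{gen} (ii). All but one of its cases rest on the
following observation.

\begin{lemma}\label{bad}
Let $\tau$ be a linear involution of $V^*$ such that
$\tau a\tau=a^{-1}$ for all $a\in A$, and $\tau=-1$ on $E:=M^*$. Assume
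that $E$ contains $u-\tau u$, where $u$ is a nonzero vector whose
$A$-weight $\gamma$ is the difference of two distinct simple roots of
$\Sigma$. Then $\cF(V,M)$ is not locally free.
\end{lemma}

\begin{proof}
Choose a strictly dominant $\eta$ with $\langle\gamma,\eta\rangle=0$.
Then $u-\tau u$ is fixed by $\eta$, and hence lies in $E_\eta$. If
$E_\eta$ is $A$-stable, then it contains $u$. So $u$ is the component
of $\eta$-weight zero of a vector of $E$. Since $\tau$ inverts $\eta$,
this implies $\tau u=-u$. But $\tau u$ has weight $-\gamma\ne\gamma$.
Thus, $E_\eta$ is not $A$-stable, and Lemma \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen} (ii)]
Recall that any $\theta$-stable parabolic subgroup contains a
$\theta$-stable Borel subgroup. By the classification of symmetric
spaces, there are three cases.

\smallskip

\noindent
{\it Case 1: $\Sigma$ has type $E_7$ or $E_8$.} Then $G$ has the same
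type, $A$ is a maximal torus, and $\theta$ is induced by an involution
$\tau$ in the adjoint group. Let $V\cong V^*$ be the simple module whose
extremal weights are the sums of two orthogonal roots. Its restriction
to the Lie algebra $\fsl_8$, resp.~$\fso_{16}$, of $K$ is given by
$$
1539=63+720+378+378^*,\qquad 3875=135+1820+1920,
$$
see \cite{McPa81}. The $(-1)$-eigenspace $E$ of $\tau$ is $378+378^*$,
resp.~$1920$. It is a simple $K$-module. Indeed, let $T'$ be a maximal
torus whose image contains $\tau$; then any representative of the
element $-1$ of its Weyl group lies in $K$, and exchanges dual
summands. Also, $E$ contains an extremal weight vector for $T'$, whose
weight is the sum of a root of $K$ and of an orthogonal root which is
not a root of $K$. All the Borel subgroups containing $T'$ being
$\theta$-stable, $V\to E^*$ is extremal. The difference of two
orthogonal simple roots is a weight of $A$ in $V^*$, so that Lemma
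\ref{bad} applies.

\smallskip

In the other cases, $G$ is classical. Its standard module $D$ carries
an involution $\tau$ which induces $\theta$. The eigenspaces $D_+$,
$D_-$ of $\tau$ have the same dimension and are exchanged by an element
of $K$. The weights of $A$ in $D$ are $\pm e_1,\ldots,\pm e_r$, and
$\alpha_i=e_i-e_{i+1}$ for $i<r$. Choose a nonzero vector $x_i$ of
weight $e_i$, and put $y_i:=\tau x_i$.

\smallskip

\noindent
{\it Case 2: $G$ is symplectic or orthogonal.} Up to coverings, $G/K$
is one of
$$
Sp_{2r}/GL_r,\quad Sp_{4r}/(Sp_{2r}\times Sp_{2r}),\quad
SO_{4r}/GL_{2r}\quad (r\ge 4),
$$
or else $SO_{2r}/(SO_r\times SO_r)$ with $r\ge 6$. Consider the
$\tau$-stable isotropic subspaces $F\subset D$ of dimension $4$ such
that $F\cap D_+$ has dimension $1$ or $3$. They form a single
$K$-orbit. So the lines $\wedge^4F$ span the dual $E$ of an extremal
quotient, where $V^*\subseteq\wedge^4D$. Clearly, $\tau=-1$ on $E$. The
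vector
$$
u:=x_1\wedge y_2\wedge y_3\wedge x_4
$$
lies in $V^*$ and has weight $\alpha_1-\alpha_3$. Further, $u-\tau u$ is
a combination of the products
$(x_1\pm y_1)\wedge\cdots\wedge(x_4\pm y_4)$ with an odd number of minus
signs. In the first three families, each of these products spans a line
$\wedge^4F$ as above. In the last one, $E$ is the whole of
$$
(\wedge^3D_+\otimes D_-)\oplus(D_+\otimes\wedge^3D_-),
$$
since this $K$-module is simple. Thus, $u-\tau u\in E$ in all cases,
and Lemma \ref{bad} applies.

\smallskip

\noindent
{\it Case 3: $G=SL_{2r}$, where $r\ge 4$.} Let $V$ be the space of
sections of $\cO(2)$ on the Grassmannian of $r$-planes in $D$. Let $Q$
consist of the $\tau$-stable planes which meet $D_+$ in dimension $1$
or $r-1$. This $K$-orbit defines an extremal quotient; let $N\subset V$
be its kernel.

Consider the chart of the planes spanned by the vectors
$x_j+\sum_iz_{ij}y_i$. It identifies $V$ with a space of polynomials in
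the matrix $z$, which contains all the minors. After a common shift of
the weights, each factor $z_{ij}$ contributes the weight $e_i+e_j$. The
points of $Q$ in this chart are the matrices $\pm(1-2p)$, where $p$ is
an idempotent of rank one.

Let $z'$ be the lower right block of $z$ of size $3$. If $z=1-2p$, then
$\tr(z)=r-2$, and two eigenvalues of $z'$ are equal to $1$, whence
$\tr(z')-\det(z')=2$. Therefore, the odd polynomial
$$
2\tr(z)-(r-2)\bigl(\tr(z')-\det(z')\bigr)
$$
lies in $N$. Let $\eta_1>\cdots>\eta_r>0$ be the coordinates of $\eta$.
If $\eta_1>\eta_{r-2}+\eta_{r-1}+\eta_r$, which is possible as
$r\ge 4$, we obtain $z_{11}\in N_\eta$.

On the other hand, if $\eta_1<2\eta_r$, then any polynomial with leading
term $z_{11}$ has degree one. But the matrices $\pm(1-2p)$ affinely span
the two distinct hyperplanes $\tr(z)=\pm(r-2)$, so that $N$ contains no
polynomial of degree one. Thus, $z_{11}\notin N_\eta$. We conclude by
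Lemma \ref{crit}.

\smallskip

In all these examples, the center of $G$ acts trivially on $V$. With the
notation of 2.1, $M$ determines $\lambda+\theta\lambda$ up to the Weyl
group. Since our weights $\lambda$ vanish on all the simple coroots
moved by $\theta$, it follows that $M$ determines $V$.
\end{proof}

\subsection{}

We conclude with the proof of Theorem \ref{any}. If $\Sigma$ has type
$A_r$ or $BC_r$, then the extremal quotients are handled by Theorem
\ref{gen} (i), or by \cite[Thm.~3, Prop.~4]{Br04} in minimal rank. The
other simple modules are then handled by Lemmas \ref{ext} (ii) and
\ref{twist}.

There remains the case where $G$ is simply laced and $G/K^0$ is
Hermitian of tube type. Then $L:=K^0$ has index $2$ in $K$. It is the
common Levi subgroup of two opposite, conjugate maximal parabolic
subgroups $P^\pm$, with abelian nilradicals $\fu^\pm$. The system
$\Sigma$ has type $C_r$. Its long roots $2e_i$ are roots of $G$, and
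$\alpha_r=2e_r$ is the simple root of $G$ which labels the conjugacy
class of $P^\pm$. The character group of $A/(A\cap L)$ is
$\bigoplus 2\bZ e_i$; it has basis
$2\alpha_1,\ldots,2\alpha_{r-1},\alpha_r$, and is saturated in the root
lattice by the arguments of 3.2.

Let $X'$ be the normalization of $X$ in $G/L$. Over $X_B$, it is
obtained by adjoining the square root $s=a^{-\alpha_r}$ of $t_r$. So
$X'$ is nonsingular and toroidal, and is flat over $X$. Lemmas
\ref{crit}, \ref{twist} and \ref{sat} hold for $X'$, with the same
proofs.

Assume first that $M$ is simple as an $L$-module. By Lemmas \ref{ext}
and \ref{twist}, we may assume that it is an extremal quotient. By Lemma
\ref{sat}, $V$ generates a vector bundle on $X'$. Since the criterion of
Lemma \ref{crit} is the same for $X'$ and for $X$, we are done.

Otherwise, $M=\Ind_L^K(M_0)$ for a nontrivial simple $L$-module $M_0$.
For a sufficiently antidominant character $\chi$ of $L$, there exist
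simple $G$-modules $V_1$, $V_2$ such that
$$
V_1/\fu^+V_1=M_0\otimes\chi,\qquad V_2/\fu^-V_2=\chi^{-1}.
$$
The map $G/L\to G/P^+$ extends to $X'$, by the first assertion of Lemma
\ref{twist}. So $V_1$ generates a vector bundle on $X'$. By the second
assertion, the Cartan component $V$ of $V_1\otimes V_2$, with its
projection $p:V\to M_0$, generates a vector bundle on $X'$ as well. The
direct image of the latter is a vector bundle on $X$ which extends
$\cL_{G/K}(M)$. It contains $\cF:=\cF(V,M)$, and is generated on $X_B$
by $V$ and $sV$.

It now suffices to show that $sV\subset\Gamma(X_B,\cF)$. The vector
fields from $\fg$ are tangent to the divisor $t_r=0$, so that
$\fg s\subset\cO(X_B)\,s$. Hence those $v\in V$ such that
$sv\in\Gamma(X_B,\cF)$ form a $\fg$-submodule, and we only need to find
a nonzero one.

Let $v=v_1\otimes v_2$ span the $B$-stable line of $V$; then $p(v)\ne 0$,
as $LB$ is open. In the subalgebra $\fsl_2$ associated with $\alpha_r$,
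choose standard generators $e$, $f$ exchanged by $\theta$, and put
$\kappa:=e+f$. By the Cayley transform, we may arrange that $\kappa$ is
the coroot of a root of $\fu^+$ for some maximal torus of $L$, the
corresponding root space being $\fu^+\cap\fsl_2$.

The vector $v_1$ generates a simple $\fsl_2$-module. Its lowest weight
$-n$ is the coordinate of the lowest weight of $V_1$ at the node
$\alpha_r$. The image of this module in $V_1/\fu^+V_1$ is a line on
which $\kappa$ acts by $-n$. Moreover, $-n$ is the largest eigenvalue of
$\kappa$ in $V_1/\fu^+V_1$. Indeed, the roots of $\fu^+$ are conjugate
under the Weyl group of $L$, and an antidominant weight takes its
largest value on their coroots at the simple one. Thus,
$\kappa\,p(v)=c\,p(v)$, where $c$ is the largest eigenvalue of $\kappa$
in $M_0$.

Exchanging the roles of $P^+$ and $P^-$ replaces $c$ with the smallest
eigenvalue. These two eigenvalues are not both zero, since the coroots
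of the roots of $\fu^+$ span a Cartan subalgebra and $M_0$ is
nontrivial. So we may assume that $c\ne 0$. As $fv=0$, we have
$$
p(ev)=p(\kappa v)=c\,p(v).
$$
This means that the sections $ev$ and $c\,sv$ agree on $Z$. Since $sv$
is invariant under $U_0$ and $X_B\cong U_0\times Z$, it follows that
$sv\in\Gamma(X_B,\cF)$. This completes the proof of Theorem \ref{any}.

\end{document}
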